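# Parabolic Verma modules, Hecke algebras, and Schur-Weyl duality

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A parabolic Verma module for $\mathfrak g=\mathfrak{gl}_n(\mathbb C)$ is a module $M=U(\mathfrak g)\otimes_{U(\mathfrak p)}F$, where $\mathfrak p$ is a parabolic subalgebra and $F$ is a finite dimensional simple module for its Levi factor $\mathfrak l$. The degenerate affine Hecke algebra $H_k$ acts on $M\otimes V^{\otimes k}$, where $V=\mathbb C^n$, and this action commutes with $\mathfrak g$. In this paper we determine all $M$ for which this is a Schur-Weyl duality, in the sense that $H_k$ maps onto the centralizer for every $k$. This settles two equivalent questions, for all parabolic subalgebras of $\mathfrak{gl}_n$ and all highest weights.

(a) *Kostant's problem.* Does every ad-finite linear endomorphism of $M$ come from $U(\mathfrak g)$?

(b) Does every global twisted differential operator on the corresponding homogeneous vector bundle over $GL_n/P$ come from $U(\mathfrak g)$?

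The answer is combinatorial. If $\mu$ is the highest weight of $M$, the blocks of $\mathfrak l$ divide the numbers $\mu_i-i+1$ into sets $A_1,\dots,A_l$, which we call *columns*. The sequence $\mathbf A=(A_1,\dots,A_l)$ is *admissible* if, for any two columns $A,B$ in the same coset of $\mathbb Z$,
$$|A|\le |B|\quad\Longrightarrow\quad\text{no element of }A\setminus B\text{ lies between two elements of }B\setminus A.\tag{0.1}$$
For distinct integers this says that the columns form a noncrossing set partition in which a block nested inside another is strictly larger than it. Condition (0.1) is the weak separation of Leclerc and Zelevinsky [LZ], except that two sets of equal size may not surround one another.

Halverson and Ram [HR] explained the representation theory of the $q$-rook monoid algebra by realizing it as a quotient of the affine Hecke algebra. They used two Schur-Weyl dualities: that of Orellana and Ram [OR] on $L(\mu)\otimes V^{\otimes k}$, and that of Sakamoto and Shoji [SS] for a Levi subalgebra. In the degenerate setting, parabolic Verma modules connect the two. The first is the case $\mathfrak p=\mathfrak g$, and the centralizer in the second is the centralizer for a generic module induced from a character. Brundan and Kleshchev [BK] proved the duality for certain simple modules induced from characters, using a theorem of Vust.

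Kostant's problem has a positive answer for Verma modules [Jo]. It also has a positive answer for $\mathfrak{gl}_n$-modules induced from characters, by Borho and Brylinski [BB] together with the normality theorem of Kraft and Procesi [KP]. See [Ma] for a survey. The closest earlier work known to us is that of Mazorchuk and Srivastava [MSr], who treated minimal and maximal parabolic subalgebras in the principal block. For simple highest weight modules, the first negative answer in type A was found in [MSt], and answers for small ranks and special shapes appear in [MMM, CM1, CM2]. A gap in the proof of the general criterion of [KMM] was recently reported in [KM]. We use neither that criterion nor Kazhdan-Lusztig theory.

The main results are as follows.

(a) Schur-Weyl duality holds for $M$, and Kostant's problem has a positive answer for $M$, if and only if $\mathbf A$ is admissible (Theorem 4.8). In particular, the answer does not depend on the order of the columns.

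(b) If $\mathbf A$ is admissible, then $\operatorname{Ann}M$ is primitive, and Kostant's problem has a positive answer for every simple highest weight module with this annihilator (Corollary 4.9).

(c) If $\mathbf A$ is admissible, the centralizer has the same dimension as $\operatorname{End}_{\mathfrak l}(F\otimes V^{\otimes k})$ (Corollary 4.10).

(d) Vust's theorem extends from tensor powers of $V$ to tensor products of certain members of the flag of $\mathfrak p$ (Corollary 3.4).

The proof builds $M$ by alternating two operations: translation, and induction by characters of larger blocks. Section 2 shows that every admissible sequence is reached in this way and that every other sequence leads to one of two obstructions. Section 3 supplies the geometry for the induction step. We do not treat quantum groups, and we do not solve Kostant's problem for all simple highest weight modules.

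## 1. Hecke algebras and parabolic Verma modules

*The degenerate affine Hecke algebra $H_k$*

Let $G=GL(V)$ and $U=U(\mathfrak g)$. Let $v_1,\dots,v_n$ be the standard basis of $V$, and let $\Omega=\sum_{a,b}e_{ab}\otimes e_{ba}$. The algebra $H_k$ is generated by $\mathbb C[x_1,\dots,x_k]$ and $\mathbb CS_k$, with relations
$$x_{i+1}=s_ix_is_i+s_i\qquad\text{and}\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).$$
For any $\mathfrak g$-module $M$ there is a homomorphism [AS]
$$\Phi_M\colon H_k\longrightarrow\operatorname{End}_{\mathfrak g}(M\otimes V^{\otimes k}),$$
natural in $M$. Here $S_k$ permutes the copies of $V$, and $x_i$ acts by $\Omega$ on $(M\otimes V^{\otimes(i-1)})\otimes V$. Write $M[a_1,\dots,a_k]$ for the generalized eigenspace of $x_1,\dots,x_k$ with eigenvalues $a_1,\dots,a_k$. The element $s_i$ maps $M[\mathbf a]$ into $M[\mathbf a]+M[s_i\mathbf a]$.

Let $\mathcal L(M)$ be the algebra of linear endomorphisms of $M$ on which $\operatorname{ad}\mathfrak g$ is locally finite. The module $M$ is *Kostant positive* if $U\to\mathcal L(M)$ is surjective.

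**Lemma 1.1.** *Let $M$ and $M'$ be highest weight modules.*

(a) *$M$ is Kostant positive if and only if $\Phi_M$ is surjective for all $k$.*

(b) *If $M$ and $M'$ have the same central character and $\ker\Phi_M\subseteq\ker\Phi_{M'}$ for all $k$, then $\operatorname{Ann}M\subseteq\operatorname{Ann}M'$.*

*Proof.* By the first fundamental theorem of invariant theory, the equivariant polynomial maps $\mathfrak g\to\operatorname{End}(V^{\otimes k})$ are spanned by products of invariant polynomials with the maps $\xi\mapsto(\xi^{a_1}\otimes\cdots\otimes\xi^{a_k})w$, $w\in S_k$. These maps are the leading terms of the elements $x_1^{a_1}\cdots x_k^{a_k}w$. So $(U\otimes\operatorname{End}V^{\otimes k})^G$ is generated by the center of $U$ and the image of $H_k$. Hence $\Phi_M(H_k)$ is the image of
$$(U\otimes\operatorname{End}V^{\otimes k})^G\longrightarrow(\mathcal L(M)\otimes\operatorname{End}V^{\otimes k})^G=\operatorname{End}_{\mathfrak g}(M\otimes V^{\otimes k}).$$
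Both $U$ and $\mathcal L(M)$ are rational $PGL_n$-modules, and every simple $PGL_n$-module occurs in some $\operatorname{End}V^{\otimes k}$. This proves (a).

In (b), an element of $(\operatorname{Ann}M\otimes\operatorname{End}V^{\otimes k})^G$ acts for $M$ and for $M'$ as one and the same element of $H_k$. That element lies in $\ker\Phi_M$, so it acts by zero for $M'$. ∎

*The modules $M(\mathbf A)$*

A *column* is a finite nonempty subset of a coset of $\mathbb Z$ in $\mathbb C$. Let $\mathbf A=(A_1,\dots,A_l)$ be a sequence of columns of sizes $b_1,\dots,b_l$, with $\sum b_i=n$. Put $d_i=b_1+\cdots+b_i$ and $V_i=\operatorname{span}(v_1,\dots,v_{d_i})$. Let $P$ be the stabilizer of this flag, with Lie algebra $\mathfrak p=\mathfrak l\oplus\mathfrak n$.

List each column in decreasing order and concatenate the lists to get $(a_1,\dots,a_n)$. Let $F(\mathbf A)$ be the simple $\mathfrak l$-module of highest weight $\mu_i=a_i+i-1$, and put
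$$M(\mathbf A)=U\otimes_{U(\mathfrak p)}F(\mathbf A).$$
A block of $\mathfrak l$ acts by a character exactly when its column is an *interval* $\{a+1,\dots,a+b\}$. The central character of $M(\mathbf A)$ corresponds to the multiset of all entries. The endomorphisms of $M(\mathbf A)$ are scalars, and it has no self-extensions in parabolic category $\mathcal O$.

To *raise an entry $a$* is to replace it by $a+1$, in a column which does not contain $a+1$. By the tensor identity, $M(\mathbf A)\otimes V$ has a filtration with one factor $M(\mathbf B)$ for each way of raising an entry $a$, and $x_1$ acts on that factor by $a$ (see [CR, §7.4] and [BK]). Iterating,
$$\begin{gathered}M(\mathbf A)[a_1,\dots,a_k]\text{ has a filtration with one factor }M(\mathbf B)\text{ for each way}\\ \text{of passing from }\mathbf A\text{ to }\mathbf B\text{ by raising an }a_1,\text{ then an }a_2,\text{ and so on.}\end{gathered}\tag{1.2}$$

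*Moves*

Let $\uparrow_a\!\mathbf A$ be obtained by replacing $a$ by $a+1$ in every column where this is possible. Let $\downarrow_a\!\mathbf A$ be obtained by replacing $a+1$ by $a$ in every column where this is possible. We call these two operations *moves*. The next statement is in the spirit of the $\mathfrak{sl}_2$-theory of [CR].

**Proposition 1.3.** *Let $\mathbf B$ be obtained from $\mathbf A$ by a move.*

(a) *$M(\mathbf B)$ is a direct summand of $M(\mathbf A)\otimes V^{\otimes m}$ or $M(\mathbf A)\otimes(V^*)^{\otimes m}$, for some $m$.*

(b) *If $M(\mathbf A)$ is Kostant positive, then so is $M(\mathbf B)$.*

*Proof.* Twisting by the automorphism $e_{ij}\mapsto-e_{n+1-j,\,n+1-i}$ interchanges $V$ and $V^*$. It reverses the order of the columns and replaces each entry $a$ by $1-n-a$. So it interchanges the two kinds of moves, and we may assume that $\mathbf B=\uparrow_a\!\mathbf A$.

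Let $m$ be the number of columns which change, and let $M=M(\mathbf A)$. By (1.2),
$$N=M[a^m]\cong M(\mathbf B)\otimes\mathbb C^{m!}\qquad\text{and}\qquad M[a^{m+1}]=0.$$
This proves (a).

For (b), choose a polynomial $g$ such that, for each $i\le m+k$, the element $g(x_i)$ acts on $M\otimes V^{\otimes(m+k)}$ as the projection onto the generalized $a$-eigenspace of $x_i$. Then $p=g(x_1)\cdots g(x_m)$ projects onto $N\otimes V^{\otimes k}$. So $pH_{m+k}p$ maps onto $\operatorname{End}_{\mathfrak g}(N\otimes V^{\otimes k})$.

Let $w_j$ interchange the blocks $[m-j+1,m]$ and $[m+1,m+j]$. These are the minimal double coset representatives for $S_m\times S_k$. Put
$$\mathcal H_j=\sum_{i\le j}(H_m\otimes H_k)\,w_i\,(H_m\otimes H_k).$$
For $j\ge1$ we have $pw_j\equiv w_jp'$ modulo $\mathcal H_{j-1}$, where $p'$ is $p$ with its variables permuted by $w_j$. The polynomial $p'$ is divisible by $g(x_{m+1})$, and $g(x_{m+1})p$ acts by zero. As an operator, $p$ is idempotent and commutes with $H_m\otimes H_k$. Thus $p\mathcal H_jp$ and $p\mathcal H_{j-1}p$ have the same image.

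It follows that $H_m\otimes H_k$ maps onto
$$\operatorname{End}_{\mathfrak g}(N\otimes V^{\otimes k})=\operatorname{End}(\mathbb C^{m!})\otimes\operatorname{End}_{\mathfrak g}(M(\mathbf B)\otimes V^{\otimes k}).$$
The algebra $H_m$ acts in the first factor, and $H_k$ acts in the second by $\Phi_{M(\mathbf B)}$. So $\Phi_{M(\mathbf B)}$ is surjective. ∎

*Varying the weight*

For $z\in\mathbb C^l$ let $\mathbf A+z=(A_1+z_1,\dots,A_l+z_l)$, and write $\Phi_z$ for $\Phi_{M(\mathbf A+z)}$.

**Lemma 1.4.** *Assume that $M(\mathbf A)$ is Kostant positive, and fix $k$. For $z$ in a Zariski neighborhood of $0$, the map $\Phi_z$ is surjective and its image has constant dimension. Each element of $\ker\Phi_0$ is the value at $0$ of a function $h(z)\in\ker\Phi_z$ which is regular near $0$ and takes values in a finite dimensional subspace of $H_k$.*

*Proof.* Identify all the modules $M(\mathbf A+z)$ with $U(\mathfrak n^-)\otimes F$, where $F=F(\mathbf A)$. Then $\mathfrak g$ acts by operators which are polynomial in $z$. An endomorphism of $M(\mathbf A+z)\otimes V^{\otimes k}$ is determined by its restriction to $F\otimes V^{\otimes k}$. This restriction lies in
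$$\operatorname{Hom}_{\mathfrak l}\bigl(F\otimes V^{\otimes k},\,U(\mathfrak n^-)\otimes F\otimes V^{\otimes k}\bigr),$$
which is finite dimensional and independent of $z$. The endomorphisms form the subspace of $\mathfrak n$-equivariant maps, and this is defined by linear equations whose coefficients are polynomial in $z$. So the dimension $e(z)$ of the centralizer is upper semicontinuous.

Choose a finite dimensional subspace $H'\subseteq H_k$ which contains the given element of $\ker\Phi_0$ and maps onto the centralizer at $z=0$. Near $0$,
$$e(0)\le\operatorname{rank}(\Phi_z|_{H'})\le e(z)\le e(0).$$
So equality holds throughout, and the kernels of $\Phi_z|_{H'}$ form a vector bundle near $0$. ∎

## 2. Admissible sequences

*Words*

For $a\in\mathbb C$ let the *letter* $T_a$ be the set of columns containing $a$. Equal columns in different places of $\mathbf A$ count as different columns. In each coset of $\mathbb Z$ the nonempty letters, read in increasing order, form a *word*. The two moves replace $(T_a,T_{a+1})$ by $T_a\cap T_{a+1}$ and $T_a\cup T_{a+1}$, in the two possible orders.

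The *pair word* of two columns $A,B$ in one coset lists their symmetric difference in increasing order. It has the symbol $A$ for each element of $A\setminus B$ and the symbol $B$ for each element of $B\setminus A$. Condition (0.1) forbids the subsequence $B,A,B$ when $|A|\le|B|$. In particular, the subsequence $A,B,A,B$ is always forbidden.

We use two operations on words.

*Swap.* If one of two adjacent letters contains the other, then a move interchanges them. This is reversible and changes no pair word. Empty letters can always be swapped, so sequences with the same words differ by swaps.

*Split.* Replace a letter $T=T'\sqcup T''$, where $T'$ and $T''$ are nonempty, by the two consecutive letters $T',T''$. The old word is recovered from the new one by a move. For $A\in T'$ and $B\in T''$, the split inserts $AB$ into the pair word of $A$ and $B$. The other pair words, and all column sizes, are unchanged.

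**Proposition 2.1.** *Every admissible sequence can be obtained by moves from an admissible sequence in which all columns of maximal size are intervals.*

*Proof.* Suppose that some column of maximal size meets another column. We show that, after swaps, there is a split which preserves admissibility.

Among the columns of maximal size which meet another column, choose $B$ so that the sum of its entries has maximal real part. Then
$$\text{no column }A\text{ which meets }B\text{ has pair word }B^cA^c\text{ with }B,\text{ for any }c>0.\tag{2.2}$$
Swaps preserve (2.2).

The *span* of $B$ is the part of the word from the first letter containing $B$ to the last. Let $G_1,\dots,G_s$ be, in order, the letters of the span which do not contain $B$. Call them *gaps*, and call the other letters of the span *$B$-letters*.

By (0.1), a column $A\in G_p$ belongs either to all $B$-letters to the left of $G_p$ or to all $B$-letters to the right of $G_p$. It cannot do both, since $|A|\le|B|$. Accordingly write $G_p=L_p\sqcup R_p$. We claim that
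$$R_p\subseteq G_q\quad\text{or}\quad L_q\subseteq G_p,\qquad\text{for }p<q.\tag{2.3}$$
Otherwise take $A\in R_p\setminus G_q$ and $A'\in L_q\setminus G_p$. Some $B$-letter to the left of $G_p$ contains $A'$ but not $A$. Some $B$-letter to the right of $G_q$ contains $A$ but not $A'$. These two letters, together with $G_p$ and $G_q$, give the forbidden subsequence $A',A,A',A$.

*Case $s>0$.* Let $p$ be maximal such that $L_p\subseteq G_t$ for all $t<p$. We claim that $R_p\subseteq G_q$ for all $q>p$. If not, take the first $q$ for which this fails. For $p\le t<q$ we have $R_p\subseteq G_t$, and so $R_p\subseteq R_t$. Thus $R_t\not\subseteq G_q$, and (2.3) gives $L_q\subseteq G_t$. Taking $t=p$ gives $L_q\subseteq L_p$, so $L_q\subseteq G_t$ for $t<p$ as well. This contradicts the maximality of $p$.

Hence $L_p$ is contained in every letter of the span to the left of $G_p$, and $R_p$ is contained in every letter of the span to the right of $G_p$. If $L_p$ or $R_p$ is empty, swap $G_p$ out of the span and start again with fewer gaps. Otherwise split $G_p$ into $L_p,R_p$. For $A\in L_p$ and $A'\in R_p$, this inserts $AA'$ immediately after a symbol $A$ and immediately before a symbol $A'$. So it creates no new alternating subsequence.

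*Case $s=0$.* Let $T$ be the first $B$-letter with $T\ne\{B\}$. Swap it to the beginning of the span and split it into $T\setminus\{B\},\{B\}$. For $A\in T\setminus\{B\}$ the pair word changes from $A^aB^cA^{a'}$ to $A^{a+1}B^{c+1}A^{a'}$. If $|A|<|B|$, the new word is allowed. If $|A|=|B|$, then $c=a+a'$, and (0.1) and (2.2) force $a'=0$. So the new word is again allowed.

Each split decreases $\sum(|T|-1)$, where the sum is over the nonempty letters. So we reach an admissible sequence in which no column of maximal size meets another column. Such a column $B$ has no gaps, because a column belonging to a gap would meet $B$. After swapping away the empty letters, all these columns are intervals. ∎

*Two obstructions*

The second obstruction below is the parabolic Verma counterpart of the $\mathfrak{sl}_4$ example in [MSt].

**Proposition 2.4.** *If $M(\mathbf A)$ is Kostant positive, then $\mathbf A$ is admissible.*

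*Proof.* Suppose that two columns violate (0.1). By Lemma 1.4 we may shift the remaining columns by very general complex numbers and keep Kostant positivity. After also tensoring with a character, we may assume that our two columns lie in $\mathbb Z$ and that no other column does.

Name the two columns $X$ and $Y$ so that their pair word contains consecutive runs $X^aY^mX^{a'}$ with $a,a',m\ge1$ and $a+a'\ge m$. If there are exactly three runs, this is the failure of (0.1). If there are more, take for $Y^m$ a shortest interior run.

The letter $\{X,Y\}$ can be swapped with every letter. So moves can cancel any adjacent $XY$ or $YX$ in the pair word. While $m\ge3$, cancel one $Y$ against an $X$ from a neighboring run of length at least two. By Proposition 1.3, we arrive at a Kostant positive module $M=M(\mathbf A)$ for which one of the following holds.

*Case 1: $X\cap[1,3]=\{1,3\}$ and $Y\cap[1,3]=\{2\}$.* By (1.2), $M[1,2]$ and $M[2,1]$ are isomorphic to the same module $M(\mathbf B)$. Their sum is an $H_2$-stable direct summand $M(\mathbf B)\otimes\mathbb C^2$ of $M\otimes V^{\otimes2}$. Since $\Phi_M$ is surjective, $\mathbb C^2$ is a simple $H_2$-module with weights $(1,2)$ and $(2,1)$.

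The element $\varphi=s_1(x_1-x_2)+1$ maps each weight space into the other, and $\varphi^2=1-(x_1-x_2)^2$ acts by zero. So $\varphi$ kills a weight vector. This vector is an eigenvector of $s_1$ and spans a submodule, which is a contradiction.

*Case 2: $X\cap[1,4]=\{1,4\}$ and $Y\cap[1,4]=\{2,3\}$.* Describe a sequence by the pair $(X\cap[1,4],Y\cap[1,4])$, all other entries being unchanged. Put
$$\mathbf B=(\{3,4\},\{2,4\}),\qquad\mathbf B'=(\{2,4\},\{3,4\}),\qquad\mathbf C=(\{2,4\},\{2,4\}).$$
By (1.2), $M[1,2,3]=M(\mathbf B)$, $M[3,2,1]=M(\mathbf B')$, and $M[2]=0$.

The module $M(\mathbf C)[2]$ has a filtration with the two factors $M(\mathbf B)$ and $M(\mathbf B')$, and $x_1-2$ kills both factors. It does not kill the whole module. Otherwise $x_2-2=s_1$ would be both nilpotent and invertible on $M(\mathbf C)[2,2]\ne0$. So there is a nonzero homomorphism between $M[1,2,3]$ and $M[3,2,1]$, in one of the two directions.

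On the other hand, $s_1$ preserves both of these spaces, because $M[2]=0$. Every element of $S_3$ has the form $w$ or $ws_1$ with $w$ of length at most two, and such a $w$ cannot reverse the order of three distinct eigenvalues. So no element of $H_3$ has a nonzero component between the two spaces. This contradicts the surjectivity of $\Phi_M$. ∎

## 3. Covariants on nilpotent orbits

For any parabolic $P$, the moment map
$$\widetilde{\mathbb O}=T^*(G/P)=G\times^P\mathfrak n\longrightarrow\mathfrak g$$
is proper, and its image is the closure of a nilpotent orbit $\mathbb O$. The map is an isomorphism over $\mathbb O$, and $\mathbb O$ depends only on the multiset of block sizes. The boundary $\partial\mathbb O=\overline{\mathbb O}\setminus\mathbb O$ has codimension at least two. A finite dimensional $P$-module $F$ gives a $G$-equivariant vector bundle $\mathcal F$ on $\widetilde{\mathbb O}$.

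In the rest of this section assume that
$$b_1\le b_2\le\cdots\le b_l.$$
Call $i$ a *corner* if $i=l$ or $b_i<b_{i+1}$. For $\xi\in\mathbb O$, the power $\xi^{l-i}$ has rank $d_i$, and the images of these powers form the flag lying over $\xi$.

*The variety $Z$*

Let $K=\prod_{i<l}GL(V_i)$ and $R=\bigoplus_{i<l}\operatorname{Hom}(V_i,V_{i+1})$. Let $Z$ be the variety of all collections of linear maps
$$\alpha_i\colon V_i\to V_{i+1},\quad\beta_i\colon V_{i+1}\to V_i,\qquad\text{with}\qquad\beta_i\alpha_i=\alpha_{i-1}\beta_{i-1}\quad(1\le i<l),$$
where $\alpha_0=\beta_0=0$. Define $\Theta\colon Z\to\mathfrak g$ by $\Theta(\alpha,\beta)=\xi=\alpha_{l-1}\beta_{l-1}$. The relations give
$$\xi^{l-i}=\alpha_{l-1}\cdots\alpha_i\,\beta_i\cdots\beta_{l-1}.$$
The open set where all the $\alpha_i$ are injective is a principal $K$-bundle over $\widetilde{\mathbb O}$.

**Theorem 3.1.** ([KP, §3.3]) *The variety $Z$ is an irreducible normal complete intersection of dimension $2\dim R-\dim K$. The map $\Theta$ identifies $Z/\!/K$ with $\overline{\mathbb O}$, and $\overline{\mathbb O}$ is normal.*

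The next lemma is a dimension count of the kind used in [KP] and [CB].

**Lemma 3.2.** *If $i<l$ is a corner, the locus in $Z$ where $\operatorname{rank}\xi^{l-i}<d_i$ has codimension at least two.*

*Proof.* On this locus, either $\alpha_{l-1}\cdots\alpha_i$ is not injective or $\beta_i\cdots\beta_{l-1}$ is not surjective. Transposition interchanges the two conditions, so it suffices to consider the first.

View $\alpha\in R$ as a representation $\mathsf A$ of the quiver $1\to\cdots\to l$. There are finitely many isomorphism classes, and the class of $\alpha$ has codimension $\dim\operatorname{Ext}^1(\mathsf A,\mathsf A)$ in $R$. The equations of $Z$ say that $\beta$ annihilates the tangent space to the $K$-orbit of $\alpha$. So the fiber of $Z$ over $\alpha$ has dimension $\dim R-\dim K+\dim K_\alpha$, where $K_\alpha$ is the stabilizer. The part of $Z$ lying over the class of $\alpha$ therefore has codimension
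$$\dim\operatorname{Ext}^1(\mathsf A,\mathsf A)-\dim K_\alpha.$$

The spaces $\ker(\alpha_{l-1}\cdots\alpha_j)$ form a subrepresentation $\mathsf N$, with dimension vector $\nu$ and $\nu_l=0$. The quotient has injective arrows and so is projective. Thus $\mathsf A=\mathsf N\oplus\mathsf P$ with $\mathsf P$ projective, and $\operatorname{Hom}(\mathsf N,\mathsf P)=0$. The Lie algebra of $K_\alpha$ consists of the endomorphisms of $\mathsf A$ vanishing at the vertex $l$, so it is $\operatorname{Hom}(\mathsf A,\mathsf N)$. In terms of the Euler form $\langle\gamma,\delta\rangle=\sum\gamma_j\delta_j-\sum\gamma_j\delta_{j+1}$,
$$\dim\operatorname{Ext}^1(\mathsf A,\mathsf A)=\dim\operatorname{End}\mathsf N-\langle\nu,d\rangle,\qquad\dim K_\alpha=\dim\operatorname{End}\mathsf N+\langle d-\nu,\nu\rangle.$$
So the codimension is
$$\langle\nu,\nu\rangle-\langle\nu,d\rangle-\langle d,\nu\rangle=\langle\nu,\nu\rangle+\sum_{j<l}\nu_j(b_{j+1}-b_j).$$
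The Euler form is positive definite, and each term of the last sum is nonnegative. If $\nu_i\ne0$ and $i$ is a corner, then both $\langle\nu,\nu\rangle$ and the sum are at least $1$. ∎

*Sections on the orbit*

**Proposition 3.3.** *Let $F$ be a finite dimensional rational module for the product of the groups $GL(V_i)$ over the corners $i$, and view it as a $P$-module. Then the restriction maps*
$$(\mathbb C[Z]\otimes F)^K\longrightarrow\Gamma(\widetilde{\mathbb O},\mathcal F)\longrightarrow\Gamma(\mathbb O,\mathcal F)$$
*are bijective.*

*Proof.* Both maps are injective, because $Z$ is irreducible. Let $\mathbb O^+\subseteq\overline{\mathbb O}$ be the open set where $\xi^{l-i}$ has rank $d_i$ for every corner $i$. For these $i$, the images of $\xi^{l-i}$ form vector bundles on $\mathbb O^+$. So $\mathcal F|_{\mathbb O}$ extends to a vector bundle on $\mathbb O^+$. Since $\overline{\mathbb O}$ is normal, every section over $\mathbb O$ extends to $\mathbb O^+$.

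On $\Theta^{-1}(\mathbb O^+)$, and for $i$ a corner, the map $\alpha_{l-1}\cdots\alpha_i$ identifies $V_i$ with the image of $\xi^{l-i}$. So the section pulls back to a $K$-equivariant regular map $\Theta^{-1}(\mathbb O^+)\to F$. By Lemma 3.2 and the normality of $Z$, this map extends to $Z$. ∎

Let $F=V_{i_1}\otimes\cdots\otimes V_{i_N}$. A *monomial* is a map $\mathfrak n\to\operatorname{End}F$ of the following form. Choose $w\in S_N$ and integers
$$a_s\ge\max(0,\,i_s-i_{w(s)}),$$
and let $\xi\in\mathfrak n$ carry the $s$th tensor factor to the $w(s)$th by $\xi^{a_s}$. When every $i_s$ equals $l$, the following corollary is a form of Vust's theorem [KP, §6].

**Corollary 3.4.** *If $i_1,\dots,i_N$ are corners, then the monomials span the space of $P$-equivariant polynomial maps $\mathfrak n\to\operatorname{End}F$.*

*Proof.* Such a map is a $G$-invariant section of $\mathcal End\,\mathcal F$ on $\widetilde{\mathbb O}$. By Proposition 3.3 it comes from a $(K\times G)$-equivariant map $Z\to\operatorname{End}F$. By complete reducibility, that map extends to an equivariant polynomial map on the space of all $(\alpha,\beta)$.

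By the first fundamental theorem, maps of the latter kind are spanned by products of traces of closed paths with maps which carry each tensor factor to a tensor factor along a path in the $\alpha$'s and $\beta$'s. Now take the $\alpha_i$ to be the inclusions and the $\beta_i$ to be the restrictions of $\xi\in\mathfrak n$. The traces of nontrivial closed paths vanish. A path from $i$ to $i'$ becomes $\xi^a$, where $a\ge i-i'$ is the number of $\beta$'s in it. ∎

## 4. Schur-Weyl dualities

*Symbols*

For a character $\chi$ of $\mathfrak p$ and a finite dimensional $P$-module $F$, let
$$M_\chi(F)=U\otimes_{U(\mathfrak p)}(\mathbb C_\chi\otimes F).$$
The PBW filtration has associated graded module $S(\mathfrak g/\mathfrak p)\otimes F=\mathbb C[\mathfrak n]\otimes F$. A homomorphism $M_\chi(F)\to M_\chi(F')$ has *order at most $d$* if it maps $F$ into the $d$th step of the filtration. It then has a *symbol*, which is a $P$-equivariant polynomial map $\mathfrak n\to\operatorname{Hom}(F,F')$, homogeneous of degree $d$.

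Symbols are multiplicative, and they are compatible with the tensor identity $M_\chi(F)\otimes V=M_\chi(F\otimes V)$. The operator $x_i$ has order at most one, and its symbol is $\xi$ acting on the $i$th copy of $V$.

*A Schur-Weyl duality for increasing block sizes*

Assume that $b_1\le\cdots\le b_l$. A *tower module* is a module $M_\chi(F)$ in which $F$ is a tensor product of spaces $V_i$, each $i$ being a corner.

Let $c$ be the largest corner less than $l$, with $c=0$ if there is none. Put $V'=V_c$ and $\mathfrak g'=\mathfrak{gl}(V')$. Let $\mathfrak q$ be the stabilizer of $V_c\subset V_{c+1}\subset\cdots\subset V_l$, and fix scalars $\chi_{c+1},\dots,\chi_l$. For a $\mathfrak g'$-module $M'$ let
$$\operatorname{Ind}M'=U\otimes_{U(\mathfrak q)}M',$$
where, for $i>c$, the $i$th diagonal block of $\mathfrak q$ acts by $\chi_i$ times the trace. Every tower module has the form $(\operatorname{Ind}T')\otimes V^{\otimes k}$, with $T'$ a tower module for $\mathfrak g'$. By the tensor identity, $\operatorname{Ind}(M'\otimes V'^{\otimes j})$ is a submodule of $(\operatorname{Ind}M')\otimes V^{\otimes j}$.

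Put
$$\pi(x)=\prod_{i=c+1}^l(x-\chi_i+d_{i-1})\qquad\text{and}\qquad\pi_j=\pi(x_1)\cdots\pi(x_j).$$
The inclusion of the submodule and the map $\pi_j$ play the part of the crossings of red and black strands in Webster's algebras [We].

**Lemma 4.1.** (a) *The algebra $H_j$ preserves $\operatorname{Ind}(M'\otimes V'^{\otimes j})$ and acts on it by $\operatorname{Ind}\Phi_{M'}$.*

(b) *The element $\pi_j$ maps $(\operatorname{Ind}M')\otimes V^{\otimes j}$ into $\operatorname{Ind}(M'\otimes V'^{\otimes j})$.*

*Proof.* For $m\in M'$ we have $x_1(m\otimes v_a)=\sum_be_{ab}m\otimes v_b$. If $v_a\in V'$, only the terms with $v_b\in V'$ survive. This gives (a), since $S_j$ clearly acts as claimed.

Let $v_a$ belong to the $i$th block, with $i>c$. The terms with $b>d_i$ vanish, and the terms from the $i$th block sum to $\chi_i\,m\otimes v_a$. For $b\le d_{i-1}$,
$$e_{ab}m\otimes v_b=e_{ab}\cdot(m\otimes v_b)-m\otimes v_a.$$
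So $x_1-\chi_i+d_{i-1}$ maps $U(M'\otimes V_i)$ into $U(M'\otimes V_{i-1})$. This proves (b) for $j=1$. The general case follows by naturality, applying the case $j=1$ successively to $M'$, $M'\otimes V'$, and so on. ∎

**Proposition 4.2.** (a) *For a tower module $M_\chi(F)$, every homogeneous $P$-equivariant polynomial map $\mathfrak n\to\operatorname{End}F$ is the symbol of an endomorphism.*

(b) *If $M'$ is a direct summand of a tower module for $\mathfrak g'$, then $\operatorname{End}_{\mathfrak g}((\operatorname{Ind}M')\otimes V^{\otimes k})$ is spanned by the elements*
$$w\circ\bigl((\operatorname{Ind}\phi)\,\pi_j\otimes1^{\otimes(k-j)}\bigr)\circ x_{j+1}^{a_{j+1}}\cdots x_k^{a_k}\circ w',\tag{4.3}$$
*where $0\le j\le k$, $w,w'\in S_k$ and $\phi\in\operatorname{End}_{\mathfrak g'}(M'\otimes V'^{\otimes j})$.*

*Proof.* We use induction on the number of corners. When $c=0$, only $j=0$ occurs and $\phi$ is a scalar.

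Write the tower module as $(\operatorname{Ind}T')\otimes V^{\otimes k}$, so that $F=F'\otimes V^{\otimes k}$. Call the factors of $F'$ *inner* and the $k$ copies of $V$ *outer*. Consider a monomial on $F$. If it carries $j$ outer factors to inner factors, then it carries $j$ inner factors to outer factors. Compose it on both sides with permutations of the outer factors. We may then assume that the outer factors involved are the first $j$, and that each remaining outer factor is carried to itself.

The exponents attached to the first $j$ outer factors are at least $l-c$. Remove $\xi^{l-c}\colon V\to V'$ from each of these factors. What remains on $F'\otimes V'^{\otimes j}$ is a monomial for $\mathfrak g'$, evaluated at $\xi|_{V'}$. By induction, that monomial is the symbol of an endomorphism $\phi$ of $T'\otimes V'^{\otimes j}$. Since $\pi_j$ has symbol $(\xi^{l-c})^{\otimes j}$, the original monomial is the symbol of an element (4.3).

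Corollary 3.4 now gives (a). Subtracting elements (4.3) and using induction on the order gives (b) for $M'=T'$.

Finally let $M'=eT'$ for an idempotent endomorphism $e$. By naturality, $\operatorname{Ind}e$ commutes with $H_k$. So multiplying (4.3) on both sides by $\operatorname{Ind}e$ replaces $\phi$ by $e\phi e$. This proves (b) in general. ∎

**Proposition 4.4.** *If $\mathbf A$ is admissible and $b_1\le\cdots\le b_l$, then $M(\mathbf A)$ is Kostant positive and is a direct summand of a tower module.*

*Proof.* Moves preserve both properties. This follows from Proposition 1.3 and the fact that $V^*$ is a summand of $V^{\otimes(n-1)}\otimes\det^{-1}$. By Proposition 2.1, we may therefore assume that $A_{c+1},\dots,A_l$ are intervals.

Then $M(\mathbf A)=\operatorname{Ind}M'$, where $M'=M(A_1,\dots,A_c)$. By induction on $l$, the module $M'$ has both properties. So $M(\mathbf A)$ is a summand of a tower module. Moreover, each $\phi$ in (4.3) has the form $\Phi_{M'}(h)$ with $h\in H_j$. By Lemma 4.1, $(\operatorname{Ind}\phi)\pi_j$ is the action of $h\pi_j\in H_j$. Thus every element (4.3) comes from $H_k$, and Lemma 1.1(a) applies. ∎

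*Differential operators*

Now let the block sizes be in any order, and let $M=M_\chi(F)$. Frobenius reciprocity gives
$$\mathcal L(M)=\operatorname{Ind}_P^G\operatorname{Hom}_{\mathbb C}(\mathbb C_\chi\otimes F,\,M)=\Gamma(G/P,\mathcal D).$$
Here $\mathcal D$ is the $G$-equivariant sheaf with fiber $\operatorname{Hom}_{\mathbb C}(\mathbb C_\chi\otimes F,M)$. It is the sheaf of twisted differential operators on the bundle attached to $F$, as in [BB]. The PBW filtration of $M$ gives the filtration by order, and taking symbols gives an inclusion of $S(\mathfrak g)$-algebras
$$\operatorname{gr}\mathcal L(M)\subseteq\Gamma(\widetilde{\mathbb O},\mathcal End\,\mathcal F).\tag{4.5}$$
Call a finitely generated left $U$-module *small* if its associated variety lies in $\partial\mathbb O$.

**Lemma 4.6.** (a) *As a left $U$-module, $\mathcal L(M)$ is finitely generated, has multiplicity $(\dim F)^2$ along $\mathbb O$, and has no nonzero small submodule.*

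(b) *The quotient of $\mathcal L(M)$ by any nonzero two-sided ideal is small.*

*Proof.* The right side of (4.5) is a finitely generated torsion-free $\mathbb C[\overline{\mathbb O}]$-module. Its localization at the generic point is the algebra of $\dim F\times\dim F$ matrices over $\mathbb C(\mathbb O)$.

Consider the spectral sequence of the filtered sheaf $\mathcal D$. The left side of (4.5) is what survives from the right side. The differentials are $S(\mathfrak g)$-linear and take values in subquotients of $H^1(\widetilde{\mathbb O},\mathcal End\,\mathcal F)$. This module is finitely generated, so only finitely many of the differentials are nonzero. It is also supported on $\partial\mathbb O$. Hence (4.5) is an equality at the generic point. This proves (a).

If $J$ is a nonzero ideal, then $\operatorname{gr}J$ localizes to a nonzero ideal of the matrix algebra, and so to the whole algebra. The associated variety of $\mathcal L(M)/J$ is therefore a proper closed $G$-stable subset of $\overline{\mathbb O}$. This proves (b). ∎

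**Proposition 4.7.** *Let $\mathbf A$ be admissible with $b_1\le\cdots\le b_l$, and let $I=\operatorname{Ann}M(\mathbf A)$. Then $\operatorname{Ext}^1_U(C,U/I)=0$ for every small module $C$.*

*Proof.* By Proposition 4.4, $U/I=\mathcal L(M(\mathbf A))$ is a direct summand of $\mathcal L(T)$, as a left $U$-module, for some tower module $T=M_\chi(F)$.

For $T$, the inclusion (4.5) is an equality. Indeed, it suffices to check this after tensoring with $\operatorname{End}V^{\otimes k}$ and taking $G$-invariants, and then it is Proposition 4.2(a) for $T\otimes V^{\otimes k}$. By Proposition 3.3,
$$\operatorname{gr}\mathcal L(T)=\Gamma(\mathbb O,\mathcal End\,\mathcal F).$$
So the local cohomology of $\operatorname{gr}\mathcal L(T)$ with support in $\partial\mathbb O$ vanishes in degrees $0$ and $1$. Hence $\operatorname{Ext}^1_{S(\mathfrak g)}(\operatorname{gr}C,\operatorname{gr}\mathcal L(T))=0$. For good filtrations, the associated graded of $\operatorname{Ext}^1_U(C,\mathcal L(T))$ is a subquotient of this group [Bj, Chapter 2]. ∎

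*A Schur-Weyl duality for $M(\mathbf A)$*

**Theorem 4.8.** *Let $\mathbf A$ be any sequence of columns. The following are equivalent.*

(a) *The map $H_k\to\operatorname{End}_{\mathfrak g}(M(\mathbf A)\otimes V^{\otimes k})$ is surjective for every $k$.*

(b) *The map $U\to\mathcal L(M(\mathbf A))=\Gamma(G/P,\mathcal D)$ is surjective.*

(c) *The sequence $\mathbf A$ is admissible.*

*When these hold, $\operatorname{Ann}M(\mathbf A)$ does not depend on the order of the columns.*

*Proof.* Lemma 1.1 shows that (a) and (b) are equivalent, and Proposition 2.4 shows that they imply (c).

Assume (c). Let $\mathbf A^\circ$ be a rearrangement of $\mathbf A$ with weakly increasing sizes, and put $I=\operatorname{Ann}M(\mathbf A^\circ)$. Shift corresponding columns of $\mathbf A$ and $\mathbf A^\circ$ by the same numbers $z_i$, and write $\Phi_z$ and $\Phi_z^\circ$ for the two actions of $H_k$. We first show that $I$ annihilates $M(\mathbf A)$.

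Suppose that the shifted columns lie in pairwise different cosets of $\mathbb Z$. Then different sequences $\mathbf B$ in (1.2) give different central characters. So
$$M(\mathbf A+z)\otimes V^{\otimes k}=\bigoplus_{\mathbf B}M(\mathbf B)\otimes W_{\mathbf B}$$
for certain $H_k$-modules $W_{\mathbf B}$, and there are corresponding modules $W^\circ_{\mathbf B}$ for $\mathbf A^\circ$. By (1.2), $W_{\mathbf B}$ and $W^\circ_{\mathbf B}$ have the same formal character. By Proposition 4.4, $W^\circ_{\mathbf B}$ is simple. The formal characters of the simple $H_k$-modules are linearly independent [Kl, Theorem 5.3.1], so $W_{\mathbf B}\cong W^\circ_{\mathbf B}$. Thus $\ker\Phi_z=\ker\Phi^\circ_z$ for a Zariski dense set of $z$.

By Lemma 1.4, each $h\in\ker\Phi_0^\circ$ extends to a regular family $h(z)\in\ker\Phi^\circ_z$. The function $\Phi_z(h(z))$ vanishes on a dense set, and so $\Phi_0(h)=0$. Lemma 1.1(b) now gives $I\subseteq\operatorname{Ann}M(\mathbf A)$.

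We therefore have a nonzero algebra homomorphism
$$\mathcal L(M(\mathbf A^\circ))=U/I\longrightarrow\mathcal L(M(\mathbf A)).$$
The two parabolic subalgebras give the same orbit $\mathbb O$. By Lemma 4.6(a) the image of the homomorphism is not small, so by Lemma 4.6(b) the homomorphism is injective. Both algebras have multiplicity $(\dim F(\mathbf A))^2$ along $\mathbb O$. So the cokernel $C$, whose associated variety is $G$-stable, is small. By Proposition 4.7, $C$ splits off as a left submodule of $\mathcal L(M(\mathbf A))$. By Lemma 4.6(a), $C=0$. ∎

For example, $M(\{1,9\},\{2,3,8\},\{4,5,6,7\})$ and $M(\{1,8\},\{2,3,4\},\{5,6,7\})$ are Kostant positive, in every order of the columns. The module $M(\{1,4\},\{2,3\})$ is not.

*Simple highest weight modules*

We use the following theorem of Joseph [Jo, §9.1]. If $L$ is a simple highest weight module for $\mathfrak{gl}_n$, then the inclusion $U/\operatorname{Ann}L\subseteq\mathcal L(L)$ induces an isomorphism of rings of fractions.

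**Corollary 4.9.** *If $\mathbf A$ is admissible, then $I=\operatorname{Ann}M(\mathbf A)$ is primitive, and every simple highest weight module with annihilator $I$ is Kostant positive.*

*Proof.* In the proof of Lemma 4.6 we saw that, for each nonzero ideal $J$ of $U/I=\mathcal L(M(\mathbf A))$, the ideal $\operatorname{gr}J$ localizes to the full matrix algebra. So $I$ is prime. It has a central character, so it is primitive.

Let $L$ be a simple highest weight module with annihilator $I$. The algebra $\mathcal L(L)$ is a finitely generated Harish-Chandra bimodule. By Joseph's theorem it is torsion-free over $U/I$, and $C=\mathcal L(L)/(U/I)$ is a torsion module. So $C$ has smaller Gelfand-Kirillov dimension than $U/I$, and therefore it is small. By Proposition 4.7, $C$ splits off as a left submodule of $\mathcal L(L)$. Hence $C=0$. ∎

*Levi subalgebras and the rook monoid*

**Corollary 4.10.** *If $\mathbf A$ is admissible, then*
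$$\dim\operatorname{End}_{\mathfrak g}(M(\mathbf A)\otimes V^{\otimes k})=\dim\operatorname{End}_{\mathfrak l}(F(\mathbf A)\otimes V^{\otimes k}).$$

*Proof.* By Theorem 4.8 and Lemma 1.4, the left side is unchanged by a very general shift of the columns. After such a shift it equals $\sum_{\mathbf B}(\dim W_{\mathbf B})^2$. By the tensor identity, $\dim W_{\mathbf B}$ is the multiplicity of $F(\mathbf B)$ in $F(\mathbf A)\otimes V^{\otimes k}$. ∎

**Remark 4.11.** A sequence of intervals is always admissible, and for such a sequence the right side of Corollary 4.10 is the dimension of the centralizer of Sakamoto and Shoji [SS]. Take $A_1=\{u_1\}$, and let $A_2$ be an interval of length $n-1\ge k$ with largest element $u_2$. For all $u_1,u_2\in\mathbb C$, the centralizer is then a quotient of $H_k$ in which $(x_1-u_1)(x_1-u_2)=0$. Its dimension is $\sum_j\binom kj^2j!$, the order of the rook monoid. These centralizers are the degenerate counterparts of the algebras $A_k(u_1,u_2;q)$ of [HR].

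## 5. References

[AS] T. Arakawa and T. Suzuki, *Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra*, J. Algebra **209** (1998), 288–304.

[BB] W. Borho and J.-L. Brylinski, *Differential operators on homogeneous spaces I*, Invent. Math. **69** (1982), 437–476.

[Bj] J.-E. Björk, Rings of Differential Operators, North-Holland, Amsterdam, 1979.

[BK] J. Brundan and A. Kleshchev, *Schur-Weyl duality for higher levels*, Selecta Math. **14** (2008), 1–57.

[CB] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. **126** (2001), 257–293.

[CM1] S. Creedon and V. Mazorchuk, *Consecutive patterns, Kostant's problem and type $A_6$*, arXiv:2503.07809.

[CM2] S. Creedon and V. Mazorchuk, *Kostant's problem for permutations of shape $(n-2,1,1)$ and $(n-3,2,1)$*, arXiv:2601.19537.

[CR] J. Chuang and R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. **167** (2008), 245–298.

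[HR] T. Halverson and A. Ram, *$q$-rook monoid algebras, Hecke algebras, and Schur-Weyl duality*, J. Math. Sci. **121** (2004), 2419–2436.

[Jo] A. Joseph, *Kostant's problem, Goldie rank and the Gelfand-Kirillov conjecture*, Invent. Math. **56** (1980), 191–213.

[Kl] A. Kleshchev, Linear and Projective Representations of Symmetric Groups, Cambridge University Press, 2005.

[KM] H. Ko and V. Mazorchuk, *Addendum and corrigendum to: Some homological properties of category $\mathcal O$, V*, arXiv:2611.12892.

[KMM] H. Ko, V. Mazorchuk and R. Mrđen, *Some homological properties of category $\mathcal O$, V*, arXiv:2007.00342.

[KP] H. Kraft and C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. **53** (1979), 227–247.

[LZ] B. Leclerc and A. Zelevinsky, *Quasicommuting families of quantum Plücker coordinates*, Amer. Math. Soc. Transl. Ser. 2 **181** (1998), 85–108.

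[Ma] V. Mazorchuk, *The tale of Kostant's problem*, arXiv:2308.02839.

[MMM] M. Mackaay, V. Mazorchuk and V. Miemietz, *Kostant's problem for fully commutative permutations*, arXiv:2205.09090.

[MSr] V. Mazorchuk and S. Srivastava, *Kostant's problem for parabolic Verma modules*, preprint (2023).

[MSt] V. Mazorchuk and C. Stroppel, *Categorification of (induced) cell modules and the rough structure of generalised Verma modules*, Adv. Math. **219** (2008), 1363–1426.

[OR] R. Orellana and A. Ram, *Affine braids, Markov traces and the category $\mathcal O$*, in Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., Mumbai, 2007, 423–473.

[SS] M. Sakamoto and T. Shoji, *Schur-Weyl reciprocity for Ariki-Koike algebras*, J. Algebra **221** (1999), 293–314.

[We] B. Webster, *Knot invariants and higher representation theory*, Mem. Amer. Math. Soc. **250** (2017), no. 1191.
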